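\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}^2}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newenvironment{proof}[1][Proof]{\noindent\textsl{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Regularity of a surface forced by the spectrum\\ of a strong $\delta$ interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.} We consider $-\Delta-\alpha\delta(x-\Gamma)$ in
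$L^2(\R^3)$, where $\Gamma$ is any closed set which is the common boundary
of its two complementary domains. No smoothness, rectifiability or flatness
is assumed. We prove that the bottom of the spectrum equals
$-\frac14\alpha^2+o(\alpha^2)$ as $\alpha\to\infty$ if and only if $\Gamma$
is flat at small scales, both in distance and in area. If it equals
$-\frac14\alpha^2+\mathcal O(1)$, then $\Gamma$ has conformal $W^{2,2}$
charts and the comparison operator $-\Delta_\Gamma+K-M^2$ is bounded below.
Conversely, for compact or locally deformed planar surfaces of this class
the two-term asymptotics of Exner and Kondej holds whenever the curvature
potential has relative form bound less than one. We also obtain a regularity
theorem of Allard's type with no hypothesis on the mean curvature.}
\end{quote}

\section{Introduction}

A quantum particle held near a curved surface feels the curvature as an
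attractive potential. For layers with hard walls this was shown to produce
bound states in \cite{DEK}. In the ``leaky'' model, which allows tunnelling,
the walls are replaced by a singular well and the Hamiltonian is
$-\Delta-\alpha\delta(x-\Gamma)$ with $\alpha>0$; see \cite{EI} for curves
and \cite{E08} for a survey. The basic result for surfaces is due to Exner
and Kondej \cite{EK}, who adapted a method of \cite{EY}. For a class of
asymptotically planar $C^4$ surfaces they proved that the eigenvalues satisfy
\begin{equation}\label{EKformula}
\lambda_j(\alpha)=-\tfrac14\alpha^2+E_j+o(1),\qquad\alpha\to\infty,
\end{equation}
with the remainder $\mathcal O(\alpha^{-1}\log\alpha)$. Here $E_j$ are the
eigenvalues of the comparison operator $S=-\Delta_\Gamma+K-M^2$, and $K,M$
are the Gauss and mean curvatures. The formula also holds for smooth compact
surfaces \cite{E03}.

One line of later work concerns the existence of bound states at a fixed
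coupling or width \cite{EKL,KK,HLW}. Another concerns singular supports.
Corners and cusps of a curve change the leading term of the expansion
\cite{BKP,FP}. For the related Robin problem the leading term of the smooth
case persists on $C^1$ domains \cite{LZ}, can be changed by corners
\cite{LP}, and need not exist on a Lipschitz domain \cite{DP}. In these
papers the regularity of the support is given in advance. They leave open
which surfaces obey (\ref{EKformula}), and in particular whether a rough set
can imitate the spectrum of a smooth one.

We answer this question completely for the first term of (\ref{EKformula}),
and up to one borderline case for the second. The ground state energy alone
turns out to force regularity on an arbitrary separating set. Results of
this kind are familiar for harmonic measure, notably from the work of Kenig
and Toro \cite{KT}. As there, the dimension matters, and the obstruction in
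$\R^4$ is the cone of Kowalski and Preiss \cite{KP}.

Bracketing in tubular coordinates is not available for such sets, so we use
the spectral bound to construct smooth surfaces. The Hamiltonian shifted by
$\frac14\alpha^2$ is formally $-\Delta+h^2-|\nabla h|$, where
$h=\pm\frac12\alpha$ on the two sides of $\Gamma$. The same combination
governs Gromov's $\mu$-bubbles \cite{Gr}, which descend from the minimal
surface method of Schoen and Yau \cite{SY}. We borrow this technique, in a
weighted form as in \cite{CL}. It gives surfaces whose own comparison
operator is bounded below. The main difficulty is that they need not lie
near $\Gamma$: when $\Gamma$ is a plane, every parallel plane is a minimizer.
We overcome this with a confining potential. A classification of blow-up
limits and an iteration in the spirit of Reifenberg \cite{Re} then give the
regularity. The appendix contains the Birman--Schwinger analysis needed for
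the converse.

\section{Main results}\label{main}

We call a closed set $\Gamma\subset\R^3$ a \emph{Jordan surface} if its
complement has exactly two components $\Omega_\pm$ and
$\Gamma=\partial\Omega_+=\partial\Omega_-$. Every connected topological
surface without boundary which is closed in $\R^3$ is of this kind, and so
are many sets which are not manifolds. Let $\mu=\Hs\llcorner\Gamma$ be the
Hausdorff measure on $\Gamma$, and let $\lambda_j(\alpha)$ be the min-max
values of the form
$$
\int|\nabla\psi|^2dx-\alpha\int\psi^2d\mu,\qquad\psi\in C_c^\infty(\R^3).
$$
If $\mu$ is not locally finite, then $\lambda_1(\alpha)=-\infty$. All
functions are real.

For $x\in\Gamma$ we measure flatness in the ball $B=B(x,r)$ by
$$
\Theta(x,r)=\frac{\mu(B)}{\pi r^2},\qquad
\beta(x,r)=\frac1r\inf_\Pi\max\Big\{\sup_{\Gamma\cap B}\dist(\cdot,\Pi),\
\sup_{\Pi\cap B}\dist(\cdot,\Gamma)\Big\},
$$
where $\Pi$ runs over the planes through $x$. Smallness of $\beta$ and
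$|\Theta-1|$ is the kind of condition which describes chord-arc surfaces
with small constant \cite{Se,KT}. We prove the following for every Jordan
surface.
\begin{itemize}
\item We have $\lambda_1(\alpha)=-\frac14\alpha^2+o(\alpha^2)$ if and only if
$\beta+|\Theta-1|\to0$ uniformly as $r\to0$ (Theorem~\ref{first}).
\item The implication from the spectrum to the geometry is stable. If
$\lambda_1(\alpha)\ge-\frac14(1+\delta)\alpha^2$ for large $\alpha$, with
$\delta$ a small absolute constant, then $\beta$ and $|\Theta-1|$ are small
at small scales (Theorem~\ref{epsreg}). By Reifenberg's theorem \cite{Re},
$\Gamma$ is then a manifold with bi-H\"older charts.
\item If $\lambda_1(\alpha)=-\frac14\alpha^2+\mathcal O(1)$, then $\Gamma$ is
of class $W^{2,2}$ and the relative form bound $b(\Gamma)$ of $M^2-K$ is at
most one. If $\Gamma$ is of class $W^{2,2}$, is compact or planar outside a
ball, and $b(\Gamma)<1$, then (\ref{EKformula}) holds for all $j$
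(Theorem~\ref{second}).
\item The one-sided bound $\Theta\le1+\delta$ at all small scales already
implies flatness (Corollary~\ref{allard}). Unlike Allard's theorem
\cite{Al}, this involves no assumption on the first variation.
\end{itemize}

Some separation hypothesis is necessary, since every closed subset of a plane
satisfies $\lambda_1(\alpha)\ge-\frac14\alpha^2$. The constant $\delta$ comes
from a compactness argument and is not explicit. We do not decide the case
$b(\Gamma)=1$.

\section{Preliminaries}

\subsection{Geometry of surfaces}

Smooth surfaces are understood to be closed subsets of $\R^3$, embedded and
without boundary. We write $\nu$ for the unit normal, $A=\nabla\nu$,
$M=\frac12\operatorname{tr}A$, $K=\det A$, and $|\Sigma|$ for the area. Thus
\begin{equation}\label{AKM}
M^2-K\ge0,\qquad |A|^2=4(M^2-K)+2K.
\end{equation}
Besides the standard theory of BV functions and varifolds \cite{AFP,Si83} we
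use three results.
\begin{description}
\item[(G1)] \cite[Sec.~1]{Si93} For $r\le R$,
$$
r^{-2}|\Sigma\cap B(x,r)|\le CR^{-2}|\Sigma\cap B(x,R)|+C\int_{\Sigma\cap B(x,R)}M^2 .
$$
In particular, the right side is at least $\pi$ if $x\in\Sigma$. A compact
connected surface satisfies $(\diam\Sigma)^2\le C|\Sigma|\int M^2$.
\item[(G2)] \cite{DM} A compact connected surface of area $4\pi$ with small
$\int(M^2-K)$ has a parameterization by the unit sphere whose $W^{2,2}$
distance from a translate of the identity is at most $C(\int(M^2-K))^{1/2}$.
\item[(G3)] \cite[Theorem~1.1]{BZ} There is $\eps>0$ with the following
property. Suppose that an integral $2$-varifold with $x$ in its support has
mass at most $(1+\eps)\pi r^2$ in $B(x,r)$, and generalized mean curvature
with $L^2$ norm at most $\eps$ there. Then its support near $x$ is the image
of a disc under a bi-Lipschitz map $F\in W^{2,2}$ such that
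\begin{equation}\label{chart}
\partial_iF\cdot\partial_jF=e^{2w}\delta_{ij},\qquad w\ \text{continuous}.
\end{equation}
(In \cite{BZ} one has $w\in W^{2,1}$, which implies continuity.)
\end{description}

We say that $\Gamma$ is \emph{of class $W^{2,2}$} if each of its points has a
neighbourhood in $\Gamma$ with such a chart. Then $A\in L^2_{\rm loc}$,
$w\in W^{1,2}$, and $-\Delta w=Ke^{2w}$ weakly \cite{KL}. The comparison
operator corresponds to the form
$$
S[\varphi]=\int_\Gamma\big(|\nabla\varphi|^2-(M^2-K)\varphi^2\big)d\mu,
\qquad\varphi\in\mathrm{Lip}_c(\Gamma),
$$
whose min-max values we denote by $E_j$. We let $b(\Gamma)\in[0,\infty]$ be
the infimum of those $b$ for which
$\int(M^2-K)\varphi^2\le b\int|\nabla\varphi|^2+C\int\varphi^2$ holds with
some $C$.

The following lemma is a variant of Ilmanen's local Gauss--Bonnet estimate
\cite{Il}.

\begin{lemma}\label{GB}
Let $\Sigma$ be smooth and connected. Let $f\ge0$ be Lipschitz, nonincreasing
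and zero on $[R,\infty)$, and evaluate it at $d(y)=|y-x|$. Then
$$
\int_\Sigma Kf^2\le4\pi f(0)^2+6\int_\Sigma|A|\,|ff'| .
$$
The first term can be omitted if $\Sigma\not\subset\overline B(x,R)$.
\end{lemma}

\begin{proof}
Let $r$ be a regular value of $d|_\Sigma$ and put $\Sigma_r=\Sigma\cap\{d\le
r\}$. If $\Sigma_r=\Sigma$, then $\int_{\Sigma_r}K\le4\pi$. Otherwise each
component of $\Sigma_r$ has boundary, so $\chi(\Sigma_r)\le n$, the number
of boundary curves. A boundary curve $\gamma$ with unit speed satisfies
$\gamma''\cdot(\gamma-x)=-1$. Splitting $\gamma''$ into its geodesic and
normal parts gives $k_g\,r|\nabla_\Sigma d|\ge1-r|A|$. Hence
$k_g\ge-|A|/|\nabla_\Sigma d|$ and
$|\gamma''|\le k_g+3|A|/|\nabla_\Sigma d|$. By Fenchel's theorem
$\int_{\partial\Sigma_r}|\gamma''|\ge2\pi n$, and the Gauss--Bonnet formula
yields
$$
\int_{\Sigma_r}K\le2\pi n-\int_{\partial\Sigma_r}k_g
\le3\int_{\partial\Sigma_r}\frac{|A|}{|\nabla_\Sigma d|}.
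$$
Multiply by $-(f^2)'(r)$, integrate in $r$, and use the coarea formula.
\end{proof}

\subsection{Schr\"odinger operators with a singular interaction}

\subsubsection{The shifted form}

For a Radon measure $\mu$ on $\R^3$ and $\kappa>0$ put
$$
Q^\mu_\kappa[\psi]=\int(|\nabla\psi|^2+\kappa^2\psi^2)\,dx-2\kappa\int\psi^2d\mu,
\qquad\psi\in\mathrm{Lip}_c(\R^3).
$$
We write $Q^\mu_\kappa\ge-E$ if $Q^\mu_\kappa[\psi]\ge-E\|\psi\|^2$ for all
$\psi$. For $\mu=\Hs\llcorner\Gamma$ this means
$\lambda_1(2\kappa)\ge-\kappa^2-E$. Testing with a cutoff function shows that
\begin{equation}\label{frost}
Q^\mu_{1/r}\ge-r^{-2}\quad\Longrightarrow\quad\mu(B(x,r))\le Cr^2\ \text{ for all }x.
\end{equation}
If the last bound holds for all $r\le1$, then the trace theorem of Adams and
Maz'ya \cite[Sec.~1.4]{Ma} gives, for every cube $I$ of side $\ell\le1$,
\begin{equation}\label{trace}
\Big(\int_I\psi^4d\mu\Big)^{1/2}\le C\int_I(|\nabla\psi|^2+\ell^{-2}\psi^2)\,dx .
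\end{equation}

With a Jordan surface we associate the function $s=\pm1$ on $\Omega_\pm$. If
$\mu=\Hs\llcorner\Gamma$ is locally finite, then $s\in BV_{\rm loc}$ and
$|Ds|\le2\mu$ \cite[Sec.~3.5]{AFP}. We also note that
\begin{equation}\label{minimal}
\text{no proper closed subset $\Gamma_0$ of $\Gamma$ disconnects }\R^3 .
\end{equation}
Indeed, for $x\in\Gamma\setminus\Gamma_0$ the set
$\Omega_+\cup\{x\}\cup\Omega_-$ is connected and dense in
$\R^3\setminus\Gamma_0$.

\subsubsection{Birman--Schwinger forms}

Suppose that $\mu=\Hs\llcorner\Gamma$ satisfies $\mu(B(x,r))\le Cr^2$ for all
$x$ and $r\le1$. Let $R_\kappa$ be the operator on $L^2(\mu)$ with the kernel
$G_\kappa(|x-y|)$, where $G_\kappa(r)=e^{-\kappa r}/(4\pi r)$, and put
$$
q_\kappa[f]=2\kappa^2\|f\|^2-4\kappa^3(f,R_\kappa f).
$$
Denote the min-max values of $q_\kappa$ by $q_j(\kappa)$. If $T$ is the trace
map from $H^1(\R^3)$, normed by $\int|\nabla\psi|^2+\kappa^2\psi^2$, to
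$L^2(\mu)$, then $R_\kappa=TT^*$. This gives the Birman--Schwinger principle
\cite{BEKS} in the form
\begin{equation}\label{BS}
\lambda_j(\alpha)<-\kappa^2\iff q_j(\kappa)<2\kappa^2-4\kappa^3/\alpha .
\end{equation}
In particular, $\alpha\|R_\kappa\|\le1$ implies
$\lambda_1(\alpha)\ge-\kappa^2$.

\begin{theorem}\label{BSlimit}
Let $\Gamma$ be of class $W^{2,2}$ and satisfy the above bound on $\mu$.

{\rm(a)} For $\varphi\in\mathrm{Lip}_c(\Gamma)$ we have
$q_\kappa[\varphi]\to S[\varphi]$ as $\kappa\to\infty$.

{\rm(b)} If $\Gamma$ is compact or coincides with a plane outside a ball,
and $b(\Gamma)<1$, then $q_j(\kappa)\to E_j$ for every $j$.
\end{theorem}

\noindent We prove this in the appendix; it is used only in Sec.~\ref{secsec}.

\section{Spectrally induced regularity}

In this section $c$ and $C$ denote positive absolute constants.

\subsection{Smooth comparison surfaces}

Let $s\in BV_{\rm loc}(\R^3;\{\pm1\})$. Let $\mu=\Hs\llcorner X$, with $X$ a
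Borel set, be locally finite and satisfy $|Ds|\le2\mu$. We call $a$ a
\emph{regular point} if it is a Lebesgue point of $s$ and
$\mu(B(a,r))=o(r^3)$ as $r\to0$. Almost every point is regular.

\begin{proposition}\label{descent}
Suppose that $Q^\mu_\kappa\ge-\rho^{-2}$ for all $\kappa\ge1/\rho$. Let $a,b$
be regular points with $s(a)=1$, $s(b)=-1$, and put
$L=\sup_rr^{-3}[\mu(B(a,r))+\mu(B(b,r))]$, which is finite by (\ref{frost}).
For all large $\kappa$ there is a smooth connected surface
$\Sigma=\Sigma_\kappa$ which separates $a$ from $b$ and has the following
properties, where $D=\diam\Sigma$ and $x$ is arbitrary.
\begin{itemize}
\item[\rm(i)] $D\ge c\min(\rho,1/L)$.
\item[\rm(ii)] $|\Sigma\cap B(x,r)|\le Cr^2$ for $r\le\rho$, and
$\int_{\Sigma\cap B(x,\rho)}|A|^2\le C$.
\item[\rm(iii)] $\int_{\Sigma\cap B(x,r)}|A|^2\le C/\log(R/r)$ for
$2r\le R:=\min(\rho,D/3)$.
\item[\rm(iv)] If $D\le\rho$, then $\int_\Sigma(M^2-K)\le CD^2/\rho^2$.
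\item[\rm(v)] Every weak limit $\sigma$ of $\Hs\llcorner\Sigma_\kappa$ as
$\kappa\to\infty$ satisfies $\sigma\le C\mu$.
\end{itemize}
\end{proposition}

By scaling we may take $\rho=1$, so that $\mu(B(x,r))\le Cr^2$ for $r\le1$.
Define
$$
m(x)=\kappa^2\int e^{-\kappa|x-y|/8}d\mu(y),\qquad p=\min(\kappa,1/m).
$$
The function $m$ is the density of $\mu$ seen at the scale $1/\kappa$, and
$p^2$ will be the confining potential. We need two lemmas.

\begin{lemma}\label{weight}
For all large $\kappa$ there are smooth functions $h$ and $u>0$ on $\R^3$
such that
\begin{itemize}
\item[\rm(a)] $h^2-|\nabla h|-\Delta u/u\ge cp^2-C$;
\item[\rm(b)] $\sup_Bu\le C\inf_Bu$ for every ball $B$ of radius $2/\kappa$;
\item[\rm(c)] $h\ge-\kappa$ outside $B(b,10/\kappa)$ and $h\le\kappa$ outside
$B(a,10/\kappa)$;
\item[\rm(d)] $s(z)h>2\kappa+|\nabla\log u|$ on $B(z,1/\kappa)$ for $z=a,b$.
\end{itemize}
\end{lemma}

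\begin{proof}
Let $\tilde s$ be a mollification of $s$ at a scale $\eta\le1/\kappa$, to be
fixed later. The measure $\tilde\mu=\frac12|\nabla\tilde s|\,dx$ is dominated
by an average of translates of $\mu$. It therefore satisfies the hypothesis of
the proposition and (\ref{trace}). Write $Q=Q_\kappa^{\tilde\mu}$.

A cube of side $1/\kappa$ containing a point with $m<\tau$ has
$\tilde\mu$-measure at most $C\tau\kappa^{-2}$. By (\ref{trace}) and the
Schwarz inequality we can fix an absolute $\tau\in(0,1)$ such that
$Q[\psi]\ge\frac12\int(|\nabla\psi|^2+\kappa^2\psi^2)$ whenever $\psi$
vanishes on $\{m\ge\tau\}$. Put
$$
\theta=\min\{1,\ \kappa^{-1}(\tau/m-1)_+\}.
$$
From $|\nabla m|\le\kappa m/8$ we get
$|\nabla\theta|^2\le(1+\kappa^2\theta^2)/32$. Also
$\tau p\le1+\kappa\theta$. The localization formula
$Q[\psi]=Q[\psi\cos\theta]+Q[\psi\sin\theta]-\int|\nabla\theta|^2\psi^2$
gives
$$
Q[\psi]\ge-\|\psi\|^2+\frac12\int\big(|\nabla(\psi\sin\theta)|^2
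+\kappa^2\psi^2\sin^2\theta\big)-\frac1{32}\int(1+\kappa^2\theta^2)\psi^2 .
$$
Since $a,b$ are regular, $m=o(1/\kappa)$ on $O=B(a,20/\kappa)\cup
B(b,20/\kappa)$. Thus $\theta=1$ on $O$ for large $\kappa$. Using
$\sin^2\theta\ge\frac23\theta^2$ on $[0,1]$ we obtain
\begin{equation}\label{room}
Q[\psi]\ge\int(cp^2-C)\psi^2+\frac16\int_O(|\nabla\psi|^2+\kappa^2\psi^2).
\end{equation}
Let $\chi_z$ be a continuous cutoff equal to one on $B(z,10/\kappa)$ and
supported in $B(z,20/\kappa)$, and set
$$
U=\kappa^2\sum_{z=a,b}\chi_z\big(\tfrac1{10}+2|\tilde s-s(z)|\big).
$$
The mean of $|\tilde s-s(z)|$ over $B(z,20/\kappa)$ tends to zero as
$\kappa\to\infty$, uniformly in $\eta$. By the H\"older and Sobolev
inequalities the last term of (\ref{room}) is therefore at least
$\int U\psi^2$ for large $\kappa$.

The hypothesis at $2\kappa$ gives
$Q[\psi]\ge\frac12\|\nabla\psi\|^2-2\kappa^2\|\psi\|^2$. Combine this with
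(\ref{room}), using the weights $\kappa^{-2}$ and $1-\kappa^{-2}$. As
$p^2+U\le C\kappa^2$, the result is
$$
Q[\psi]\ge\int(cp^2+U-C)\psi^2+\tfrac12\kappa^{-2}\|\nabla\psi\|^2 .
$$
On every unit cube $\int|s-\tilde s|\le C\eta$. Hence $1-\tilde s^2\to0$ in
$L^{3/2}$, uniformly over unit cubes, as $\eta\to0$. We fix $\eta$ so small
that $\kappa^2\int(1-\tilde s^2)\psi^2\le\frac12\kappa^{-2}
\|\nabla\psi\|^2+\|\psi\|^2$. Then $-\Delta+V_0\ge0$, where
$$
V_0=\kappa^2\tilde s^2-\kappa|\nabla\tilde s|-U-cp^2+C .
$$
Choose a smooth $V$ with $V_0\le V\le V_0+1$. There is a smooth $u>0$ with
$\Delta u=Vu$ on $\R^3$ \cite[Theorem~1]{FS}. We have
$\int_{B(x,r)}|V|\le C\kappa r^2$ for $r\le C/\kappa$. After rescaling by
$\kappa$ the potential thus has a uniformly bounded Kato modulus, and (b) is
the Harnack inequality \cite{AS,CFG}.

Finally, $\int_0^\infty(\frac12g^2+\frac1{10}\kappa^2)^{-1}dg<8/\kappa$.
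So for any $N$ there is a smooth radial function $g_z\ge0$, equal to $N$ on
$B(z,1/\kappa)$ and supported in $B(z,10/\kappa)$, with
$|\nabla g_z|\le\frac12g_z^2+\frac1{10}\kappa^2$. Put
$h=\kappa\tilde s+g_a-g_b$. Then (c) holds, and so does (d) if $N$ is large.
Since $\frac12g_z^2+2\kappa s(z)\tilde sg_z\ge-2\kappa^2|\tilde s-s(z)|$, we
have $h^2-|\nabla h|\ge\kappa^2\tilde s^2-\kappa|\nabla\tilde s|-U$. This
proves (a).
\end{proof}

\begin{lemma}\label{bubble}
For all large $\kappa$ there is a smooth connected surface $\Sigma$ which
separates $B(a,1/\kappa)$ from $B(b,1/\kappa)$, satisfies
$|\Sigma\cap B(x,1/\kappa)|\le C\kappa^{-2}$ for all $x$, and obeys
\begin{equation}\label{stab}
\int_\Sigma(M^2-K+cp^2)\phi^2\le\int_\Sigma(|\nabla\phi|^2+C\phi^2),
\qquad\phi\in\mathrm{Lip}_c(\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
Minimize
$$
\mathcal F(E)=\int_{\partial^*E}u^2\,d\Hs+2\int_Ehu^2\,dx
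$$
over sets $E\subset B(0,R)$ of finite perimeter, and let $R\to\infty$. The
perimeters are locally bounded, so a subsequence converges to a set $E$ which
minimizes $\mathcal F$ under compactly supported changes. The first term of
$\mathcal F$ is the perimeter in the smooth metric $u^2dx^2$. By the
regularity theory for such problems, $\partial E$ is a smooth surface, not
necessarily connected; see \cite{Mo,CL}.

For $B=B(x,1/\kappa)$, compare $E$ with $E\setminus B$ if $h\ge-\kappa$ on
$B$, and with $E\cup B$ otherwise. By Lemma~\ref{weight}(b),(c) this gives
the area bound. For $B=B(a,1/\kappa)$ and $Y=\kappa(x-a)$ the divergence
theorem gives
$$
\mathcal F(E\setminus B)-\mathcal F(E)\le\int_{E\cap B}\big(\dv(u^2Y)-2hu^2\big).
$$
The integrand is negative by (d), so $E\cap B$ is null. In the same way $E$
contains $B(b,1/\kappa)$. A transversal path from $a$ to $b$ crosses
$\partial E$ an odd number of times. It therefore crosses some component
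$\Sigma$ an odd number of times, and this component separates the two balls.

Put $v=\log u$ and $V=\Delta u/u$, and let $\nu$ point out of $E$. The first
and second variations of $\mathcal F$ give $M+v_\nu+h=0$ and
$$
\int_\Sigma u^2\big(|\nabla\varphi|^2+(2v_{\nu\nu}+2h_\nu-|A|^2)\varphi^2\big)\ge0,
$$
where $v_{\nu\nu}=\nabla^2v(\nu,\nu)$. We have
$\Delta v=\Delta_\Sigma v+2Mv_\nu+v_{\nu\nu}$ and
$\Delta v=V-|\nabla_\Sigma v|^2-v_\nu^2$. Moreover
$v_\nu^2+2Mv_\nu=h^2-M^2$. Consequently
$$
2v_{\nu\nu}+2h_\nu-|A|^2=2(K-M^2)+2(V-h^2+h_\nu)-2|\nabla_\Sigma v|^2-2\Delta_\Sigma v .
$$
Take $\varphi=\phi/u$ and integrate the last term by parts. The terms
containing tangential derivatives add up to
$|\nabla\phi|^2+2\phi\nabla\phi\cdot\nabla_\Sigma
v-\phi^2|\nabla_\Sigma v|^2\le2|\nabla\phi|^2$. Thus
$$
\int_\Sigma\big(|\nabla\phi|^2+(K-M^2)\phi^2\big)\ge\int_\Sigma(h^2-|\nabla h|-V)\phi^2,
$$
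and (\ref{stab}) follows from Lemma~\ref{weight}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{descent}]
We take $\Sigma$ from Lemma~\ref{bubble}. The definition of $p$ and the area
bound of the lemma give
\begin{align}
1&\le tm+t^{-2}p^2\qquad(1\le t\le\kappa),\label{split}\\
\kappa^2\int_\Sigma e^{-\kappa|x-y|/16}d\Hs(x)&\le C\qquad(y\in\R^3).\label{kernel}
\end{align}
The function $\phi=e^{-|x-x_0|}$ is admissible in (\ref{stab}), because the
area of $\Sigma$ grows at most cubically. Hence
$\int_\Sigma p^2\phi^2\le C\int_\Sigma\phi^2$. By (\ref{kernel}) and Fubini's
theorem, $\int_\Sigma m\phi^2\le C\int\phi^2d\mu\le C$. Using (\ref{split})
with a large absolute $t$ we get $\int_\Sigma\phi^2\le C$. Thus, for all
$x_0$,
\begin{equation}\label{unit}
\int_{\Sigma\cap B(x_0,2)}(1+p^2)\le C .
\end{equation}

Let $f$ be as in Lemma~\ref{GB}. Combining that lemma with (\ref{AKM}) and
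(\ref{stab}), and absorbing the term $|A||ff'|$, we obtain
$$
\int_\Sigma|A|^2f^2\le Cf(0)^2+C\int_\Sigma(f'^2+f^2).
$$
Together with (\ref{unit}) and (G1) this proves (ii). For $R=\min(1,D/3)$ the
term $Cf(0)^2$ is absent. We then take $f=1$ on $[0,r]$ and
$f(t)=\log(R/t)/\log(R/r)$ on $[r,R]$, and (iii) follows from (ii). If
$D\le1$, the choice $\phi=1$ in (\ref{stab}) gives (iv).

To prove (i), suppose that $D\le1$. Then $\Sigma$ encloses one of the two
balls, say $B(a,1/\kappa)$. Hence $D\ge1/\kappa$ and
$\Sigma\subset\overline B(a,D)$. With $\phi=1$, the inequalities
(\ref{stab}), (\ref{split}) and (\ref{kernel}) give
$$
|\Sigma|\le C\int_\Sigma m\le C\int e^{-\kappa\dist(y,\Sigma)/16}d\mu(y)\le CLD^3 .
$$
By (ii) and (G1) we have $D^2\le C|\Sigma|$, so $D\ge c/L$.

Finally, let $0\le f\le1$ be continuous and supported in a unit ball. By
(\ref{kernel}), $\int_\Sigma mf\le C\int f\,d\mu+o(1)$ as $\kappa\to\infty$.
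Now (\ref{split}) and (\ref{unit}) give
$$
\int f\,d\sigma\le Ct\int f\,d\mu+Ct^{-2}\qquad\text{for all }t\ge1 .
$$
Thus $\sigma$ is absolutely continuous with respect to $\mu$, and so it is
carried by $X$. By (ii) we also have $\sigma\le C\Hs$. This proves (v).
\end{proof}

\subsection{Sets without binding}

We next classify the possible blow-up limits. For a ball $B$, the symbol $tB$
denotes the concentric ball with $t$ times the radius.

\begin{theorem}\label{rigid}
Let $s\in BV_{\rm loc}(\R^3;\{\pm1\})$, and let $\mu$ be a Radon measure with
$|Ds|\le2\mu$ and $Q^\mu_\kappa\ge0$ for all $\kappa>0$. Then one of the
following holds almost everywhere:
\begin{itemize}
\item[\rm(a)] $s$ is constant;
\item[\rm(b)] $s=\pm1$ on the two sides of a plane $\Pi$, and
$\mu=\Hs\llcorner\Pi$;
\item[\rm(c)] $s$ has one sign on a union of open balls $B_i$ and the other
sign elsewhere, and $B_j\cap2B_i=\emptyset$ for $i\ne j$.
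\end{itemize}
\end{theorem}

\begin{proof}
The measure $\mu_0=\frac12|Ds|$ is $\Hs$ restricted to the reduced boundary.
Proposition~\ref{descent} applies to it with every $\rho$. Fix regular points
$a,b$ of opposite signs. We claim that $\mu_0\ge\Hs\llcorner\Pi$, where $\Pi$
is either a plane or a sphere separating $a$ from $b$.

Take $\rho=k\to\infty$, and choose $\kappa$ by a diagonal argument. This
gives surfaces $\Sigma_k$ which satisfy (i)--(iv) with $\rho=k$ and whose
area measures converge to some $\sigma\le C\mu_0$. All of them meet the
segment $[a,b]$, and their diameters $D_k$ are bounded away from zero.

Suppose that $D_k$ is bounded along a subsequence. By (ii) and (G1) the areas
are comparable to $D_k^2$. By (iv) and (G2) a further subsequence converges
to a sphere $\Pi$, uniformly and in measure. Regular points cannot lie on
$\Pi$. The winding numbers about $a$ and $b$ therefore pass to the limit, and
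$\Pi$ separates them.

Suppose that $D_k\to\infty$. By (iii), $\int|A|^2\to0$ on every ball, and
(G1) gives $\sigma\ne0$ and $\sigma(B(x,r))\ge cr^2$ for $x\in\supp\sigma$.
Hence $\sigma\ge c\Hs\llcorner\supp\sigma$. Let $P$ denote the projection onto
the tangent plane, and let $\mathbf V$ be a limit varifold. Apply the
divergence theorem on $\Sigma_k$ to the field $\varphi(x,P)Pe$, with
$e\in\R^3$ and $\varphi\in C^1_c$. In the limit we get
$\int Pe\cdot\nabla_x\varphi\,d\mathbf V=0$. So $\mathbf V$ is invariant
under $(x,P)\mapsto(x+Pe,P)$, and $\supp\sigma$ contains a plane $\Pi$.

In both cases $\Hs\llcorner\Pi\le C\mu_0$. As $\mu_0$ is a restriction of
$\Hs$, the claim follows. Put $\mu'=\mu-\Hs\llcorner\Pi\ge0$. Then
\begin{equation}\label{excess}
2\kappa\int\psi^2d\mu'\le Q_\kappa^{\Hs\llcorner\Pi}[\psi],
\end{equation}
also for exponentially decaying $\psi$.

If $\Pi=\{x_3=0\}$, take $\psi=e^{-\kappa|x_3|}\varphi(x_1,x_2)$. The right
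side of (\ref{excess}) equals $\kappa^{-1}\int|\nabla\varphi|^2$, which tends
to zero for logarithmic cutoffs $\varphi\to1$. Thus $\mu'=0$ and (b) holds.

If $\Pi=\partial B$ has radius $R$, let $r$ be the distance from its centre.
Take $\psi=R\sinh(\kappa r)/(r\sinh\kappa R)$ in $B$ and
$\psi=Re^{-\kappa(r-R)}/r$ outside. The right side of (\ref{excess}) equals
$4\pi R^2\kappa(\coth\kappa R-1)$, so $\int(e^{\kappa R}\psi)^2d\mu'$ stays
bounded as $\kappa\to\infty$. But $e^{\kappa R}\psi\to\infty$ at every point
of $2B$. Hence $\mu'(2B)=0$, and $s$ takes opposite constant values on $B$ and
$2B\setminus B$.

Assume that neither (a) nor (b) holds, and let $B_i$ be all the balls with
$\mu_0\ge\Hs\llcorner\partial B_i$. For $i\ne j$ the sphere $\partial B_j$
misses $2B_i$ and the sphere $\partial B_i$ misses $2B_j$. Thus
$B_j\cap2B_i=\emptyset$. By the claim, all regular points outside
$\bigcup B_i$ have the same sign, which gives (c).
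\end{proof}

We call the functions in (a)--(c) \emph{models}. In case (c) the balls
$\frac32B_i$ are pairwise disjoint.

\subsection{Flatness and the leading term}

We can now state the main regularity result. We use the convention
$1/0=\infty$.

\begin{theorem}\label{epsreg}
For every $\eps>0$ there is $\delta>0$ with the following property. Let
$\Gamma$ be a Jordan surface and $\alpha_0\ge0$, and suppose that
$$
\lambda_1(\alpha)\ge-\tfrac14(1+\delta)\alpha^2\qquad\text{for all }\alpha>\alpha_0 .
$$
Then $\beta(x,r)+|\Theta(x,r)-1|\le\eps$ for all $x\in\Gamma$ and
$0<r\le\delta\min(1/\alpha_0,\diam\Gamma)$.
\end{theorem}

Theorem~\ref{rigid} will show that $s$ is close in $L^1$ to a model at every
small scale. This does not yet exclude thin tubes or small bubbles in
$\Gamma$. To exclude them we construct a separating subset of $\Gamma$, one
scale after another, and appeal to (\ref{minimal}).

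\begin{lemma}\label{modelflat}
There is $\eps_0\in(0,\frac1{100})$ such that every model $\bar s$ with
$\int_{B(0,10)}|\bar s-\sgn y_3|\le2\eps_0$ has the following form in
$B(0,6)$. It changes sign only across one plane or one sphere of radius at
least $1$, and it equals $\sgn y_3$ where $|y_3|\ge\frac14$.
\end{lemma}

\begin{proof}
It suffices to prove the conclusion for the late members of a sequence of
models converging to $\sgn y_3$ in $L^1(B(0,10))$. Cases (a) and (b) are
clear. In case (c) we may assume by symmetry that the sign on the balls is
$-1$. Let $B'$ be the unit ball centred at $(0,0,-5)$. If the radii of all
balls meeting $B'$ tended to zero, these balls would fill at most a fraction
$(\frac23)^3+o(1)$ of $B'$, which is impossible. So, along a subsequence, there
are balls $B^k$ which meet $B'$ and converge to a ball, a half-space or
$\R^3$. The sign is $-1$ on $B^k$ and $+1$ on $2B^k\setminus B^k$. The limit
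must therefore be the half-space $\{y_3<0\}$. Then $B(0,6)\subset2B^k$ for
large $k$, and the conclusion follows.
\end{proof}

Let $\Gamma$ be a Jordan surface of locally finite measure, and let $v_t(x)$
be the mean of $s$ over $B(x,t)$. A \emph{$t$-sheet} is a nonempty closed set
$\Lambda$, together with a partition of its complement into open sets
$U_\pm$, such that for each $x\in\Lambda$ there is a unit vector $n$ with
\begin{gather}
\int_{B(x,10t)}\big|s(y)-\sgn\big(n\cdot(y-x)\big)\big|\,dy\le\eps_0t^3,\label{sheet1}\\
\{y\in B(x,10t):\ \pm n\cdot(y-x)>\eps_0t\}\subset U_\pm .\label{sheet2}
\end{gather}
There is an absolute $\vartheta\in(0,\eps_0)$ for which the following
statement holds.
\begin{description}
\item[(Z)] Suppose that $v_t(x)=0$ and $\int_{B(x,20t)}|s-\bar s|\le\vartheta
t^3$, where $\bar s=\pm1$ is constant or changes sign only across one plane
or one sphere of radius at least $t/\vartheta$. Then (\ref{sheet1}) and
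(\ref{sheet2}) hold for some $n$, with $\{\pm v_t>0\}$ in place of $U_\pm$.
\end{description}
Indeed, normalize $x=0$, $t=1$ and let $\vartheta\to0$. Every limit of $s$ is
constant or changes sign across a plane. The means $v_1$ converge uniformly
on $B(0,10)$, so the limit is $\sgn(n\cdot y)$ for some $n$, and (Z) follows.

\begin{lemma}\label{sheet}
Suppose that for all $x\in\R^3$ and $t\le1$ there is a model $\bar s$ with
\begin{equation}\label{close}
\int_{B(x,20t)}|s-\bar s|\le\vartheta^4t^3 .
\end{equation}
If $\Lambda$ is a $t$-sheet with $t\le1$, then
$\Gamma\subset\{\dist(\cdot,\Lambda)\le2t\}$.
\end{lemma}

\begin{proof}
Put $t'=\vartheta t$ and $d=\dist(\cdot,\Lambda)$. At each $x\in\Lambda$ the
model in (\ref{close}) is described by Lemma~\ref{modelflat}, after a rigid
motion and scaling. By (\ref{sheet2}), every point of the plane
$n\cdot(y-x)=0$ in $B(x,9t)$ is within $\eps_0t$ of $\Lambda$.

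Let $t/2\le d(y)<2t$, and let $x\in\Lambda$ be nearest to $y$. Then
$|n\cdot(y-x)|\ge t/2-\eps_0t>t/4+t'$. The model is thus constant on
$B(y,t')$, and by (\ref{close}) we have $\pm v_{t'}(y)>0$ if $y\in U_\pm$. It
follows that the open sets
$$
U'_\pm=\big(U_\pm\cap\{d>t\}\big)\cup\{d<2t,\ \pm v_{t'}>0\}
$$
are disjoint. Their union has the complement
$\Lambda'=\{d\le t,\ v_{t'}=0\}$.

Fix $x\in\Lambda$ and put $y_\pm=x\pm5tn$. These points satisfy
$d(y_\pm)\ge4t$ and lie in $U'_\pm$, so $\Lambda'\neq\emptyset$. At each
point of $\Lambda'$ we apply (Z) at the scale $t'$, with the model belonging
to a nearest point of $\Lambda$. It shows that $\Lambda'$ is a $t'$-sheet.

Iterating, we obtain $\vartheta^jt$-sheets $\Lambda_j\subset\{d\le2t\}$. The
points $y_\pm$ stay at a distance at least $2t$ from them, so they never
change sides, and each $\Lambda_j$ separates them. For $j\ge1$ the mean
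$v_{\vartheta^jt}$ vanishes on $\Lambda_j$, so $\Lambda_j$ lies within
$\vartheta^jt$ of $\Gamma$. A path from $y_+$ to $y_-$ meets every
$\Lambda_j$. By compactness it meets $\Gamma_0=\Gamma\cap\{d\le2t\}$. Now
(\ref{minimal}) gives $\Gamma_0=\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{epsreg}]
Suppose that the theorem fails for some $\eps$. After translation and scaling
we get Jordan surfaces $\Gamma_k\ni0$ and numbers $\delta_k\to0$ such that
$$
Q_\kappa^{\mu_k}\ge-\delta_k\kappa^2\quad(\kappa\ge\delta_k),\qquad
\diam\Gamma_k\ge1/\delta_k,
$$
while $\beta(0,1)+|\Theta(0,1)-1|>\eps$ for each $\Gamma_k$. The displayed
conditions are preserved when we pass to $(\Gamma_k-x_k)/t_k$ with
$x_k\in\R^3$ and $t_k\le1$. We call any such sequence a \emph{magnification}.

By (\ref{frost}) and BV compactness, every magnification has a subsequence
along which the sign functions converge in $L^1_{\rm loc}$ and the measures
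converge weakly. The limits satisfy the hypotheses of Theorem~\ref{rigid}.
Consequently $\Gamma_k$ and its magnifications satisfy (\ref{close}) for all
$x$ and $t\le1$, once $k$ is large.

No limit can be of type (c). If it contained a ball $B$, then for a small
fixed $t$ the sphere $\partial B$ would be a $t$-sheet for the magnified
surfaces with large $k$. By Lemma~\ref{sheet} their diameters would be
bounded, which is false. Hence, for large $k$, the models in (\ref{close})
can all be taken of type (a) or (b).

Fix such a $k$. By (Z), for $t\le1$ the set $\{v_t=0\}$ is a $t$-sheet if it
is nonempty. It is nonempty for small $t$, because $\Omega_\pm$ are open. If
it is nonempty for some $t\le1$, then (\ref{sheet1}) shows that $v_{2t}$
takes both signs. So it is nonempty for all $t\le1$, and Lemma~\ref{sheet}
gives
\begin{equation}\label{near}
\Gamma_k\subset\{\dist(\cdot,\{v_t=0\})\le2t\}\qquad\text{for all }t\le1 .
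\end{equation}

Now pass to a limit of the sequence $\Gamma_k$ itself. For fixed $t$ the
means $v_t$ converge locally uniformly. Since $0\in\Gamma_k$, the inclusion
(\ref{near}) shows that the limit is not constant. It is therefore of type
(b), with some plane $\Pi$. By (\ref{near}) again, every limit point of the
sets $\Gamma_k$ lies on $\Pi$; in particular $0\in\Pi$. Conversely, any ball
centred on $\Pi$ meets both complementary domains for large $k$, and so it
meets $\Gamma_k$. Thus $\beta(0,1)\to0$. Finally,
$\mu_k\to\Hs\llcorner\Pi$ by Theorem~\ref{rigid}(b), so $\Theta(0,1)\to1$.
This is a contradiction.
\end{proof}

\begin{theorem}\label{first}
For a Jordan surface the following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $\lambda_1(\alpha)=-\frac14\alpha^2+o(\alpha^2)$ as $\alpha\to\infty$;
\item[\rm(b)] $\limsup_{r\to0}\,\sup_{x\in\Gamma}\Theta(x,r)\le1$;
\item[\rm(c)] $\lim_{r\to0}\,\sup_{x\in\Gamma}\big(\beta(x,r)+|\Theta(x,r)-1|\big)=0$.
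\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{epsreg}, (a) implies (c), and (c) clearly implies (b).
Suppose that $\Theta(x,r)\le1+\delta$ for $x\in\Gamma$ and $r\le r_0$, with
$\delta<\frac12$. Then $\mu(B(x,r))\le Cr^3/r_0$ for $r\ge r_0$. For
$\kappa r_0\ge1$ the Schur test gives
$$
\|R_\kappa\|\le\sup_{x\in\Gamma}\int_0^\infty|G_\kappa'(r)|\,\mu(B(x,r))\,dr
\le\frac{1+\delta+Ce^{-\kappa r_0/2}}{2\kappa}.
$$
By (\ref{BS}) it follows that
\begin{equation}\label{schur}
\lambda_1(\alpha)\ge-\tfrac14(1+2\delta)^2\alpha^2\qquad\text{for }
\alpha\ge Cr_0^{-1}\log(1/\delta).
\end{equation}
So (b) implies the lower bound in (a). For the upper bound, magnify by the
factor $\alpha$ at a point of the reduced boundary of $\Omega_+$. The
magnified measures $\frac12|Ds|\le\mu$ converge to the area measure of a
plane. Trial functions for the plane then give
$\limsup\lambda_1(\alpha)/\alpha^2\le-\frac14$.
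\end{proof}

Combining (\ref{schur}) with Theorem~\ref{epsreg} we obtain a statement which
no longer mentions the spectrum.

\begin{corollary}\label{allard}
For every $\eps>0$ there is $\delta>0$ with the following property. If a
Jordan surface satisfies $\Hs(\Gamma\cap B(x,r))\le(1+\delta)\pi r^2$ for all
$x\in\Gamma$ and $r\le r_0$, then $\beta(x,r)+|\Theta(x,r)-1|\le\eps$ for all
$x\in\Gamma$ and $r\le\delta\min(r_0,\diam\Gamma)$.
\end{corollary}

\begin{remarks}{\rm
(a) By Theorem~\ref{rigid} and (\ref{minimal}), a Jordan surface with
$\lambda_1(\alpha)\ge-\frac14\alpha^2$ for all $\alpha>0$ is a plane or a
round sphere. Both have this property, since they satisfy $\Theta\le1$.

(b) Theorems~\ref{epsreg} and \ref{first} and Corollary~\ref{allard} fail in
$\R^4$. A ball centred on the cone $x_4^2=x_1^2+x_2^2+x_3^2$ cuts out the same
volume from it as from a hyperplane through the centre \cite{KP}. The upper
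half of the cone is a Jordan hypersurface. By the Schur test it has
$\lambda_1(\alpha)=-\frac14\alpha^2$ for all $\alpha$, yet it is not flat at
the vertex.}
\end{remarks}

\subsection{Curvature and the second term}\label{secsec}

\begin{theorem}\label{second}
Let $\Gamma$ be a Jordan surface.

{\rm(a)} Suppose that $\lambda_1(\alpha)\ge-\frac14\alpha^2-E$ for some
$E\in\R$ and all large $\alpha$. Then $\Gamma$ is of class $W^{2,2}$ and
$E_1\ge-E$. In particular, $b(\Gamma)\le1$.

{\rm(b)} Suppose that $\Gamma$ is of class $W^{2,2}$, is compact or coincides
with a plane outside a ball, and has $b(\Gamma)<1$. Then
$$
\lambda_j(\alpha)=-\tfrac14\alpha^2+E_j+o(1)\qquad\text{as }\alpha\to\infty,
\quad j=1,2,\dots
$$
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{epsreg}, $\Gamma$ satisfies Theorem~\ref{first}(c).
Proposition~\ref{descent} applies with a small $\rho$ and with
$a\in\Omega_+$, $b\in\Omega_-$. By Allard's compactness theorem a subsequence
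of $\Sigma_\kappa$ converges to an integral varifold. Its weight $\sigma$ is
supported in $\Gamma$ by (v) and satisfies $\sigma(B(x,r))\le Cr^2$ for
$r\le\rho$. By (i) and (iii), the $L^2$ norm of its generalized mean
curvature in $B(x,r)$ tends to zero uniformly in $x$ as $r\to0$. Also
$\sigma\ne0$, by (i), (iii) and (G1) at a point of $\Sigma_\kappa\cap[a,b]$.

Magnify this varifold at points $x_k\in\Gamma$ and scales $r_k\to0$. Every
limit is a stationary integral varifold supported in a plane through the
origin. By the constancy theorem it is an integer multiple of that plane.
Choose $\chi\in C_c([0,\infty))$ with $\int_{\R^2}\chi(|y|)\,dy=1$. Then
$r^{-2}\int\chi(|y-x|/r)\,d\sigma(y)$ is within $\frac13$ of an integer for
all $x\in\Gamma$ and all $r$ below some $r_1$. This function of $(x,r)$ is
continuous. The set $\Gamma=\overline\Omega_+\cap\overline\Omega_-$ is
connected, because $\R^3$ is unicoherent. So the integer is a constant $n$,
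and $\sigma$ has density $n$ at every point of $\Gamma$. Hence $\sigma=n\mu$
with $n\ge1$.

It follows that $\Gamma$, taken with multiplicity one, is an integral varifold
with mean curvature in $L^2_{\rm loc}$. Since $\Theta(x,r)\to1$, the result
(G3) applies at every point, and $\Gamma$ is of class $W^{2,2}$.

For $\kappa^2=\frac14\alpha^2-E'$ the right side of the second inequality in
(\ref{BS}) tends to $E'$ as $\alpha\to\infty$. Taking $E'=-E$ we get
$\liminf q_1(\kappa)\ge-E$. Theorem~\ref{BSlimit}(a) now gives $E_1\ge-E$.

(b) The charts are bi-Lipschitz, so $\mu(B(x,r))\le C_\Gamma r^2$. By
Theorem~\ref{BSlimit}(b) and (\ref{BS}), for large $\alpha$ the inequality
$\lambda_j(\alpha)<-\frac14\alpha^2+E'$ is true if $E'>E_j$ and false if
$E'<E_j$.
\end{proof}

\noindent For the surfaces in part (b), Sobolev embedding shows that
$b(\Gamma)=0$ whenever $A\in L^q$ for some $q>2$.

\appendix
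\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix: Proof of Theorem~\ref{BSlimit}}

Constants may now depend on $\Gamma$. We write $G=G_\kappa$ and
$q_\kappa[f]=D_\kappa[f]-\int W_\kappa f^2d\mu$, where
$$
D_\kappa[f]=2\kappa^3\!\iint G(|x-y|)(f(x)-f(y))^2d\mu\,d\mu,\qquad
W_\kappa=4\kappa^3\Big(R_\kappa1-\frac1{2\kappa}\Big).
$$

\medskip\noindent\emph{Step 1. Charts.}
Take a chart (\ref{chart}) centred at a given point, normalized by $w(0)=0$.
Write $\Delta_zf(x)=f(x+z)-f(x)$ and define $\omega(x,z)$ by
$|\Delta_zF|=e^{w(x)+\omega}|z|$. Let $P$ be the mean of $\nabla F$ over the
disc of radius $2|z|$ about $x$. By the Morrey and Poincar\'e inequalities,
$|\Delta_zF-Pz|$ and the mean of $|(\nabla F-P)z|$ are at most $C|z|$ times
the $L^2$ norm of $\nabla^2F$ on that disc. Since $w$ is continuous,
$\omega\to0$ locally uniformly as $z\to0$. In particular
$W_\kappa=o(\kappa^2)$ locally uniformly.

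Let $\mathbb D_r$ be the coordinate disc of radius $r$. Given a small
$\eps>0$, choose $r_1$ such that $|w|,|\omega|\le\eps$ for
$x,x+z\in\mathbb D_{3r_1}$. Below, $x\in\mathbb D_{r_1}$, and integrals in $z$
are restricted to $|z|<r_1$ whenever they involve $F$ or $w$. The omitted
parts are exponentially small in $\kappa$.

\medskip\noindent\emph{Step 2. The potential term.}
For $x,y\in\Gamma$ put $r=|y-x|$ and $k=2\nu(y)\cdot(y-x)/r^2$. The function
$\Phi(r)=-e^{-\kappa r}/(4\pi\kappa r^2)$ satisfies $2\Phi+r\Phi'=G$. The
field $Y(y)=\Phi(r)(y-x)$ thus has the tangential divergence
$G-\frac14r^3\Phi'k^2$. We use the identity
$\int\dv_\Gamma Y=\int2M\,\nu\cdot Y$ with $\Phi(\max(r,t))$ in place of
$\Phi$ and with a cutoff away from $x$. As $t\to0$, the ball $r<t$ contributes
$2\Phi(t)\mu(B(x,t))\to-1/(2\kappa)$ on the left and nothing on the right.
Up to an exponentially small error we obtain
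\begin{equation}\label{Wexact}
W_\kappa(x)=\frac{\kappa^2}{4\pi}\int e^{-\kappa r}
\big[(2+\kappa r)k^2-4M(y)k\big]\,d\mu(y),
\end{equation}
where the integral is over a fixed neighbourhood of $x$. In the chart, with
$y$ corresponding to $x+z$,
\begin{equation}\label{kformula}
k=-\frac2{r^2}\int_0^1t\,\nu(x+z)\cdot(z\cdot\nabla)^2F(x+tz)\,dt .
\end{equation}
Put $z=\zeta/\kappa$. For fixed $\zeta$, continuity of translations in $L^2$
shows that $k\to A(e,e)$ in $L^2(dx)$, where $e$ is the unit tangent vector
corresponding to $\zeta$. The norms are bounded uniformly in $\zeta$. The
angular means of $A(e,e)$ and $A(e,e)^2$ are $M$ and $\frac12(3M^2-K)$. By
dominated convergence,
\begin{equation}\label{Wlimit}
W_\kappa\to(3M^2-K)-2M^2=M^2-K\qquad\text{in }L^1_{\rm loc}.
\end{equation}

\medskip\noindent\emph{Step 3. The kinetic term.}
This step follows the ideas of \cite{BBM}. The planar version of $D_\kappa$ is
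$$
N_\kappa[f]=\int_{\R^2}d_\kappa|\hat f|^2d\xi,\qquad
d_\kappa(\xi)=2\kappa^2\big(1-(1+|\xi|^2/\kappa^2)^{-1/2}\big).
$$
The symbol increases with $\kappa$ and is comparable to
$\min(|\xi|^2,\kappa^2)$. Comparing the kernel of $D_\kappa$ with that of
$N_{\kappa'}$, $\kappa'=e^{2\eps}\kappa$, we find
\begin{equation}\label{DN}
D_\kappa[f]\ge e^{-12\eps}N_\kappa[f]-C_\eps\|f\|^2\qquad
(\supp f\subset\mathbb D_{r_1}).
\end{equation}
Suppose that $\|f_\kappa\|$ and $D_\kappa[f_\kappa]$ are bounded as
$\kappa\to\infty$. Applying (\ref{DN}) to cutoffs of $f_\kappa$, we see that a
subsequence converges in $L^2_{\rm loc}$ to some $f\in H^1_{\rm loc}$. The
quotients $\kappa\Delta_{\zeta/\kappa}f_\kappa$ converge weakly in
$L^2_{\rm loc}(dx\,d\zeta)$ to $\zeta\cdot\nabla f$. For a Lipschitz function
the quotients converge almost everywhere and are bounded by $C|\zeta|$. We have
$\frac1{2\pi}\int e^{-|\zeta|}|\zeta|^{-1}\zeta_i\zeta_j\,d\zeta=\delta_{ij}$,
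and large $\zeta$ is controlled by the Schwarz inequality. Hence
\begin{equation}\label{Dlimit}
D_\kappa(f_\kappa,\varphi)\to\int_\Gamma\nabla f\cdot\nabla\varphi\,d\mu,
\qquad\varphi\in\mathrm{Lip}_c(\Gamma).
\end{equation}
Taking $f_\kappa=\varphi$ and using (\ref{Wlimit}) we obtain part (a).

\medskip\noindent\emph{Step 4. Uniform form bounds in a chart.}
Let $b(\Gamma)<b'<1$. We claim that, for small $r_1$, large $\kappa$ and $f$
supported in $\mathbb D_{r_1}$,
\begin{align}
\int|W_\kappa|f^2d\mu&\le CN_\kappa[f]+C_\eps\|f\|^2,\label{absW}\\
\int W_\kappa f^2d\mu&\le(b'+C\sqrt\eps)N_\kappa[f]+C_\eps\|f\|^2,\label{sharpW}
\end{align}
where $C$ does not depend on $\eps$.

Let $\varphi\in C_c^\infty(\mathbb D_{3r_1})$. If $r_1$ is small, the
Poincar\'e inequality gives
$\int(M^2-K)e^{2w}\varphi^2\le b'\|\nabla\varphi\|^2$. Put
$Z=\int|A|^2e^{2w}\varphi^2+\|\nabla\varphi\|^2$. Testing $-\Delta w=Ke^{2w}$
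with $w\varphi^2$ and then with $\varphi^2$ gives
$$
\int|\nabla w|^2\varphi^2\le C\eps Z,\qquad
\Big|\int Ke^{2w}\varphi^2\Big|\le C\sqrt\eps\,Z .
$$
By (\ref{AKM}) it follows that $Z\le C\|\nabla\varphi\|^2$. Note also that
$|\nabla^2F|^2\le C(|A|^2+|\nabla w|^2)$. Consider the nonnegative functions
\begin{equation}\label{densities}
|\nabla w|^2,\qquad|\nabla^2F|^2,\qquad(M^2-\tfrac13K)e^{2w},
\end{equation}
restricted to $\mathbb D_{2r_1}$. Inserting a cutoff, we conclude that they are
form bounded with respect to $-\Delta$ on $\R^2$, with the relative bounds
$C\eps$, $C$ and $b'+C\sqrt\eps$ respectively.

Let $g$ be the part of $f$ with frequencies $|\xi|\le\eps\kappa$. Then
$\|\nabla g\|^2\le(1+C\eps^2)N_\kappa[f]$ and
$\kappa^2\|f-g\|^2\le C_\eps N_\kappa[f]$. So if $0\le Y\le o(\kappa^2)$ on
$\mathbb D_{r_1}$, then
\begin{equation}\label{lowpass}
\int_{\mathbb D_{r_1}}Yf^2\le(1+\eps)\int_{\mathbb D_{r_1}}Yg^2+o(1)N_\kappa[f].
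\end{equation}
Suppose in addition that $Y$ is dominated by the convolution of one of the
functions (\ref{densities}) with a measure of bounded mass. By translation
invariance, $Y$ then has relative bound with respect to $N_\kappa$ at most $C$
times that of the function. By (\ref{Wexact}) and (\ref{kformula}) this
applies to $|W_\kappa|$ and $|\nabla^2F|^2$, which proves (\ref{absW}).

For (\ref{sharpW}) we compare chords with arcs. The curve
$t\mapsto F(x+tz)$, $0\le t\le1$, has the length
$\ell=|z|\int_0^1e^{w(x+tz)}dt$. Its unit tangent $T$ satisfies
$|T'|^2\le|z|^2(e^{2w}A(e,e)^2+|\nabla w|^2)$, where $e$ corresponds to the
direction of $z$. The quantity $X=1-|\Delta_zF|^2/\ell^2$ is half the mean of
$|T(t)-T(t')|^2$ with respect to arc length. The Schwarz inequality gives
\begin{equation}\label{chord}
0\le X\le e^{4\eps}|z|^2\int_0^1\frac{t(1-t)}2
\big(e^{2w}A(e,e)^2+|\nabla w|^2\big)(x+tz)\,dt .
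\end{equation}
By Step~1 we have $X\le C\eps$, and $X\to0$ uniformly as $z\to0$. Moreover,
$$
\omega=\int_0^1\Delta_{tz}w\,dt-\frac X2+
\mathcal O\Big(\int_0^1(\Delta_{tz}w)^2dt+X^2\Big).
$$
With $\varrho=e^{w(x)}|z|$, the definition of $W_\kappa$ reads
$$
e^{2w}W_\kappa=4\kappa^3e^{4w}\int\big[G(\varrho e^\omega)e^{2\Delta_zw}-G(\varrho)\big]dz+o(1).
$$
Put $J(z)=\kappa^3|z|^{-1}e^{-\kappa|z|/2}$. Taylor's formula yields
\begin{equation}\label{taylor}
e^{2w}W_\kappa\le Y_0+CY_1+C\eps Y_2+Y_3+o(1),
\end{equation}
where
\begin{align*}
Y_0&=2\kappa^3\int|z|\,|G'(|z|)|\,X\,dz,\qquad Y_2=\int JX\,dz,\\
Y_1&=\int J\Big[(\Delta_zw)^2+\int_0^1(\Delta_{tz}w)^2dt\Big]dz,\\
Y_3&=4\kappa^3e^{4w}\int\Big[\varrho G'(\varrho)\int_0^1\Delta_{tz}w\,dt
+2G(\varrho)\Delta_zw\Big]dz .
\end{align*}
The functions $Y_0,Y_1,Y_2$ are $o(\kappa^2)$. The convolution argument gives
\begin{equation}\label{errors}
\int(Y_1+\eps Y_2)f^2\le C\eps N_\kappa[f]+C_\eps\|f\|^2 .
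\end{equation}

The integral $\int Y_3f^2$ consists of terms
$\iint B(w(x),z)f(x)^2\Delta_{tz}w\,dx\,dz$, with $B$ even in $z$ and
$|B|+|\partial_wB|\le CJ$. After the substitution $(x,z)\mapsto(x+tz,-z)$ and
averaging, such a term equals
$-\frac12\iint\Delta_{tz}(Bf^2)\,\Delta_{tz}w$. By Plancherel's theorem,
$\iint J(\Delta_{tz}f)^2\le CN_\kappa[f]$ for $0\le t\le1$. Therefore
$$
\Big|\int Y_3f^2\Big|\le C\int Y_1f^2+C\Big(N_\kappa[f]\int Y_1f^2\Big)^{1/2}
\le C\sqrt\eps\,N_\kappa[f]+C_\eps\|f\|^2 .
$$

For $Y_0$ we use (\ref{lowpass}), insert (\ref{chord}), and shift $x$ by
$-tz$. We then estimate
$g(x-tz)^2\le(1+\eps)g(x)^2+2\eps^{-1}(\Delta_{-tz}g(x))^2$. Since
$\|\Delta_{-tz}g\|_{H^1}\le\eps\kappa|z|\,\|g\|_{H^1}$, the second term
contributes at most $C\eps\|\nabla g\|^2+C_\eps\|g\|^2$. In the first term the
total weight is at most
$$
2\kappa^3\int_{\R^2}|z|^3|G'(|z|)|\,dz\cdot\int_0^1\frac{t(1-t)}2\,dt=\frac23,
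$$
and $\frac23$ times the angular mean of $A(e,e)^2$ equals $M^2-\frac13K$. The
bounds for (\ref{densities}) now give
$\int Y_0f^2\le(b'+C\sqrt\eps)N_\kappa[f]+C_\eps\|f\|^2$. With (\ref{taylor})
and (\ref{errors}) this proves (\ref{sharpW}).

\medskip\noindent\emph{Step 5. Convergence of the min-max values.}
Fix $\eps$ so small that $b'':=e^{12\eps}(b'+C\sqrt\eps)<1$. Choose finitely
many Lipschitz functions with $\sum\chi_i^2=1$ on $\Gamma$, each supported in
one of the discs above. In the noncompact case one of them is instead
supported far out in the planar part. There $|W_\kappa|\le Ce^{-|x|}$, and
(\ref{DN}) holds with an error $C\int e^{-|x|}f^2$. The difference
$\sum D_\kappa[\chi_if]-D_\kappa[f]$ has the kernel
$2\kappa^3G\sum(\chi_i(x)-\chi_i(y))^2$, so it is at most $C\int
e^{-|x|}f^2d\mu$. By (\ref{DN}), (\ref{absW}) and (\ref{sharpW}),
\begin{gather*}
\tilde q_\kappa[f]:=q_\kappa[f]+C\int e^{-|x|}f^2d\mu\ge(1-b'')D_\kappa[f],\\
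\int|W_\kappa|f^2d\mu\le C(D_\kappa[f]+\|f\|^2).
\end{gather*}

Let $\|f_\kappa\|\le1$ and $q_\kappa[f_\kappa]\le C$. Then
$D_\kappa[f_\kappa]$ is bounded. By Step~3, applied to each $\chi_if_\kappa$,
a subsequence converges in $L^2_{\rm loc}$ and almost everywhere to some
$f\in H^1(\Gamma)$. For $\varphi\in\mathrm{Lip}_c(\Gamma)$ we have
$\int W_\kappa f_\kappa\varphi\to\int(M^2-K)f\varphi$. This follows from
(\ref{Wlimit}) if $f_\kappa$ is truncated at the levels $\pm N$, and the
remainder is $\mathcal O(1/N)$ because $\int|W_\kappa|f_\kappa^2\le C$. Now
use (\ref{Dlimit}) in the inequality
$\tilde q_\kappa[f_\kappa]\ge2\tilde q_\kappa(f_\kappa,\varphi)-\tilde
q_\kappa[\varphi]$, and then let $\varphi\to f$ in $H^1(\Gamma)$. The result is
\begin{equation}\label{liminf}
\liminf q_\kappa[f_\kappa]\ge S[f].
\end{equation}

Part (a) gives $\limsup q_j(\kappa)\le E_j$. Suppose that $q_j(\kappa)<E<E_j$
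along a sequence $\kappa\to\infty$. Choose orthonormal functions
$f_\kappa^1,\dots,f_\kappa^j$ on whose span $q_\kappa\le E\|\cdot\|^2$, and
pass to limits $f^i$. By (\ref{liminf}), $S[f]\le E$ for every
$f=\sum c_if^i$ with $\sum c_i^2=1$.

If $\Gamma$ is compact, the $f^i$ are orthonormal, which contradicts $E<E_j$.
Otherwise, trial functions in the planar part give $E_j\le0$, so $E<0$. Each
such $f$ is then nonzero, and $\|f\|\le1$ gives $S[f]\le E\|f\|^2$. This again
contradicts $E<E_j$, and part (b) is proved.\ \rule{0.5em}{0.5em}

\begin{thebibliography}{BEKS}\small
\bibitem[AFP]{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford, 2000.
\bibitem[Al]{Al} W.K.~Allard, On the first variation of a varifold, \emph{Ann. Math.} 95 (1972), 417--491.
\bibitem[AS]{AS} M.~Aizenman, B.~Simon, Brownian motion and Harnack inequality for Schr\"odinger operators, \emph{Comm. Pure Appl. Math.} 35 (1982), 209--273.
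\bibitem[BBM]{BBM} J.~Bourgain, H.~Brezis, P.~Mironescu, Another look at Sobolev spaces, in \emph{Optimal Control and Partial Differential Equations}, IOS Press, 2001, 439--455.
\bibitem[BEKS]{BEKS} J.F.~Brasche, P.~Exner, Yu.A.~Kuperin, P.~\v Seba, Schr\"odinger operators with singular interactions, \emph{J. Math. Anal. Appl.} 184 (1994), 112--139.
\bibitem[BKP]{BKP} B.~Benhellal, N.~K\"orner, K.~Pankrashkin, Eigenvalue asymptotics for strong $\delta$-interactions supported on curves with corners, arXiv:2512.14393.
\bibitem[BZ]{BZ} Y.~Bi, J.~Zhou, Bi-Lipschitz regularity of 2-varifolds with the critical Allard condition, arXiv:2212.03043.
\bibitem[CFG]{CFG} F.~Chiarenza, E.~Fabes, N.~Garofalo, Harnack's inequality for Schr\"odinger operators and the continuity of solutions, \emph{Proc. AMS} 98 (1986), 415--425.
\bibitem[CL]{CL} O.~Chodosh, C.~Li, Generalized soap bubbles and the topology of manifolds with positive scalar curvature, \emph{Ann. Math.} 199 (2024), 707--740.
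\bibitem[DEK]{DEK} P.~Duclos, P.~Exner, D.~Krej\v ci\v r\'{\i}k, Bound states in curved quantum layers, \emph{Commun. Math. Phys.} 223 (2001), 13--28.
\bibitem[DM]{DM} C.~De Lellis, S.~M\"uller, Optimal rigidity estimates for nearly umbilical surfaces, \emph{J. Differential Geom.} 69 (2005), 75--110.
\bibitem[DP]{DP} C.~Dietze, K.~Pankrashkin, Peculiar behavior of the principal Laplacian eigenvalue for large negative Robin parameters, arXiv:2412.04061.
\bibitem[E03]{E03} P.~Exner, Spectral properties of Schr\"odinger operators with a strongly attractive $\delta$ interaction supported by a surface, arXiv:math-ph/0301021.
\bibitem[E08]{E08} P.~Exner, Leaky quantum graphs: a review, \emph{Proc. Symp. Pure Math.} 77 (2008), 523--564.
\bibitem[EI]{EI} P.~Exner, T.~Ichinose, Geometrically induced spectrum in curved leaky wires, \emph{J. Phys. A} 34 (2001), 1439--1450.
\bibitem[EK]{EK} P.~Exner, S.~Kondej, Bound states due to a strong $\delta$ interaction supported by a curved surface, \emph{J. Phys. A} 36 (2003), 443--457.
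\bibitem[EKL]{EKL} P.~Exner, S.~Kondej, V.~Lotoreichik, Asymptotics of the bound state induced by $\delta$-interaction supported on a weakly deformed plane, arXiv:1703.10854.
\bibitem[EY]{EY} P.~Exner, K.~Yoshitomi, Asymptotics of eigenvalues of the Schr\"odinger operator with a strong $\delta$-interaction on a loop, \emph{J. Geom. Phys.} 41 (2002), 344--358.
\bibitem[FP]{FP} B.~Flamencourt, K.~Pankrashkin, Strong coupling asymptotics for $\delta$-interactions supported by curves with cusps, arXiv:1909.08449.
\bibitem[FS]{FS} D.~Fischer-Colbrie, R.~Schoen, The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature, \emph{Comm. Pure Appl. Math.} 33 (1980), 199--211.
\bibitem[Gr]{Gr} M.~Gromov, Four lectures on scalar curvature, arXiv:1908.10612.
\bibitem[HLW]{HLW} B.~Hua, Z.~Lu, Z.~Wang, Quantum layer conjecture and a theorem of White, arXiv:2612.42433.
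\bibitem[Il]{Il} T.~Ilmanen, Singularities of mean curvature flow of surfaces, preprint, 1995.
\bibitem[KK]{KK} D.~Krej\v ci\v r\'{\i}k, J.~K\v r\'{\i}\v z, Bound states in soft quantum layers, arXiv:2205.04919.
\bibitem[KL]{KL} E.~Kuwert, Y.~Li, $W^{2,2}$-conformal immersions of a closed Riemann surface into $\R^n$, \emph{Comm. Anal. Geom.} 20 (2012), 313--340.
\bibitem[KP]{KP} O.~Kowalski, D.~Preiss, Besicovitch-type properties of measures and submanifolds, \emph{J. Reine Angew. Math.} 379 (1987), 115--151.
\bibitem[KT]{KT} C.~Kenig, T.~Toro, Free boundary regularity for harmonic measures and Poisson kernels, \emph{Ann. Math.} 150 (1999), 369--454.
\bibitem[LP]{LP} M.~Levitin, L.~Parnovski, On the principal eigenvalue of a Robin problem with a large parameter, \emph{Math. Nachr.} 281 (2008), 272--281.
\bibitem[LZ]{LZ} Y.~Lou, M.~Zhu, A singularly perturbed linear eigenvalue problem in $C^1$ domains, \emph{Pacific J. Math.} 214 (2004), 323--334.
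\bibitem[Ma]{Ma} V.~Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.
\bibitem[Mo]{Mo} F.~Morgan, Regularity of isoperimetric hypersurfaces in Riemannian manifolds, \emph{Trans. AMS} 355 (2003), 5041--5052.
\bibitem[Re]{Re} E.R.~Reifenberg, Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type, \emph{Acta Math.} 104 (1960), 1--92.
\bibitem[Se]{Se} S.~Semmes, Chord-arc surfaces with small constant, I, \emph{Adv. Math.} 85 (1991), 198--223.
\bibitem[Si83]{Si83} L.~Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.
\bibitem[Si93]{Si93} L.~Simon, Existence of surfaces minimizing the Willmore functional, \emph{Comm. Anal. Geom.} 1 (1993), 281--326.
\bibitem[SY]{SY} R.~Schoen, S.-T.~Yau, Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature, \emph{Ann. Math.} 110 (1979), 127--142.
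\end{thebibliography}

\end{document}
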